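# Tyurin Degenerations of K3 Surfaces of Degree 4 via Adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of J. M. Jones. The first matches nine degenerations of K3 surfaces of degree 4 with the nine boundary curves of the Baily–Borel compactification. The second lists the stable models of Tyurin degenerations of degree 4. Both follow from a list of nef classes of square at most 4 on anticanonical rational surfaces, which we obtain by adding the canonical class. One local blow-up resolves all nine families, and one application of Riemann–Roch determines their root systems.

## 1. Introduction

### 1.1. Motivation

A *Tyurin degeneration* is a proper flat map $X\to\Delta$ from a smooth threefold with trivial canonical bundle to a disc, with K3 fibers for $t\ne0$. Its central fiber $X_0=V_0\cup V_1$ is reduced and consists of two smooth rational surfaces crossing transversally along a smooth elliptic curve $E$. It has *degree 4* if it carries a line bundle $L$ with $L_t$ nef and $L_t^2=4$ for $t\neq0$. We shrink $\Delta$ freely.

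The periods of such a family tend to one of the nine boundary curves of the Baily–Borel compactification $\overline{\mathcal F_4}$. Jones [Jon25] constructed a degeneration over each curve and listed the stable models, treating the nine families one at a time in coordinates. We show that these results follow from a few intersection numbers on $V_0$ and $V_1$.

### 1.2. Description of the Results

Write $\mathrm{Bl}_n$ for $\mathrm{Bl}_n\mathbb P^2$, and $Q$ for either $\mathbb P^1\times\mathbb P^1$ or its specialization $\mathbb F_2$.

The surfaces $X_0$ in Table 1 have only the singularities named there. Reducible ones have smooth components meeting transversally. Double curves are smooth and consist of normal crossing points and pinch points. We write $X_0=\{F=0\}$, where $F$ is a quartic on $\mathbb P^3$ or, for the double cover, a pair of equations of degrees $2,4$ on $\mathbb P(1,1,1,1,2)$.

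| $X_0$ | $\widetilde X_0$ | Lattice | $m$ |
|---|---|---|---|
| Quartic with an $\widetilde E_8$ point and a line through it | $\mathrm{Bl}_{10}\cup\mathrm{Bl}_8$ | $2E_8+\langle-4\rangle$ | 6 |
| Quartic with an $\widetilde E_8$ point and no line through it | $\mathrm{Bl}_{10}\cup\mathrm{Bl}_8$ | $E_8+D_9$ | 6 |
| Quartic with an $\widetilde E_7$ point | $\mathrm{Bl}_{11}\cup\mathrm{Bl}_7$ | $2E_7+A_3$ | 4 |
| Plane and cubic | $\mathrm{Bl}_{12}\cup\mathrm{Bl}_6$ | $E_6+A_{11}$ | 1 |
| Double cover of the quadric cone, branched along twice a twisted cubic and a transversal conic missing the vertex | $\mathrm{Bl}_{18}\cup\mathbb P^2$ | $D_{17}$ | 2 |
| Quartic double along a twisted cubic | $\mathrm{Bl}_{17}\cup Q$ | $D_{16}+\langle-4\rangle$ | 2 |
| Quartic double along a conic | $\mathrm{Bl}_{13}\cup\mathrm{Bl}_5$ | $D_{12}+D_5$ | 2 |
| Quartic double along a line | $\mathrm{Bl}_9\cup\mathrm{Bl}_9$ | $2D_8+\langle-4\rangle$ | 2 |
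| Two quadrics | $\mathrm{Bl}_{16}Q\cup Q$ | $A_{15}+2A_1$ | 1 |

*Table 1. The nine degenerations.*

**Theorem 1** ([Jon25, Theorem 1]). *Let $X_0=\{F=0\}$ be a surface of Table 1.*

*(a) For general $G$ of the same degree as $F$, the family $X=\{F+t^mG=0\}$ has a crepant resolution $\widetilde X$ which is a projective Tyurin degeneration of degree 4. Its central fiber and boundary component are those of Table 1. We have $Q=\mathbb P^1\times\mathbb P^1$ for two quadrics, and for a general quartic double along a twisted cubic.*

*(b) Every one-parameter smoothing of $X_0$ obtained by varying $F$ tends to that boundary component.*

Jones leaves the condition on the total space implicit in his statement, and proves it for one explicit family in each row, with these exponents. Some condition is necessary in (a): taking $m=1$ in the first row gives a smooth total space with irreducible central fiber.

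For the second theorem, all blow-ups are made successively at points $p_i$ of the anticanonical curve $E$, and $e_i$ denotes the total transform of the $i$th exceptional curve.

- On $\mathrm{Bl}_n$, let $l$ be the class of a line, and put $f=l-e_1$ and $c_k=3l-e_1-\dots-e_k$. Choose $q\in E$ with $l|_E=3q$.
- On $\mathbb P^1\times\mathbb P^1$, let $s,f$ be the rulings. On $\mathbb F_2$, let $f$ be the ruling and $s-f$ the negative section. Choose $q$ with $(s+f)|_E=4q$.

Primes refer to $V_1$. We put $d=K_{V_1}^2$ and $\mathrm{dP}_d=\mathrm{Bl}_{9-d}$. For a pair of classes $h=(h_0,h_1)$ on $V_0,V_1$, set
$$h(\tau)=(h_0+\tau E,\ h_1-\tau E).$$
If $L$ restricts to $h$, its *twist* $L(kV_1)$ restricts to $h(k)$.

| Row | Lattice | $V_0$ | $V_1$ | $d$ | $h$ | $T$ | Relation in $\operatorname{Pic}E$ |
|---|---|---|---|---|---|---|---|
| 1 | $2E_8+\langle-4\rangle$ | $\mathrm{Bl}_9$ | $\mathrm{Bl}_9$ | 0 | $(c_8,\,c_8'+E)$ | 1 | $27q=3\sum_1^8p_i+2p_9+p_9'$ |
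| 2 | $2E_8+\langle-4\rangle$ | $\mathrm{Bl}_{10}$ | $\mathrm{dP}_1$ | 1 | $(c_8+c_9,\,E)$ | 1 | $27q=3\sum_1^8p_i+2p_9+p_{10}$ |
| 3 | $E_8+D_9$ | $\mathrm{Bl}_{10}$ | $\mathrm{dP}_1$ | 1 | $(f,\,2E)$ | 2 | $21q=3p_1+2\sum_2^{10}p_i$ |
| 4 | $2E_7+A_3$ | $\mathrm{Bl}_{11}$ | $\mathrm{dP}_2$ | 2 | $(c_7,\,E)$ | 1 | $18q=2\sum_1^7p_i+\sum_8^{11}p_i$ |
| 5 | $E_6+A_{11}$ | $\mathrm{Bl}_{12}$ | $\mathrm{dP}_3$ | 3 | $(l,\,E)$ | 1 | $12q=\sum_1^{12}p_i$ |
| 6 | $E_6+A_{11}$ | $\mathrm{Bl}_{18}$ | $\mathbb P^2$ | 9 | $(c_6,\,l')$ | $1/3$ | $12q'=\sum_7^{18}p_i$ |
| 7 | $D_{17}$ | $\mathrm{Bl}_{18}$ | $\mathbb P^2$ | 9 | $(3f,\,2l')$ | $2/3$ | $45q=11p_1+2\sum_2^{18}p_i$ |
| 8 | $D_{16}+\langle-4\rangle$ | $\mathrm{Bl}_{17}$ | $Q$ | 8 | $(3f,\,s'+2f')$ | $1/2$ | $63q=15p_1+3\sum_2^{17}p_i+2\eta$ |
| 9 | $D_{12}+D_5$ | $\mathrm{Bl}_{13}$ | $\mathrm{dP}_4$ | 4 | $(2f,\,E)$ | 1 | $15q=3p_1+\sum_2^{13}p_i$ |
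| 10 | $2D_8+\langle-4\rangle$ | $\mathrm{Bl}_9$ | $\mathrm{Bl}_9$ | 0 | $(f,\,f'+E)$ | 1 | $12q'+p_1=3q+2p_1'+\sum_2^9p_i'$ |
| 11 | $A_{15}+2A_1$ | $\mathrm{Bl}_{16}Q$ | $Q$ | 8 | $(s+f,\,s'+f')$ | $1/2$ | $16q=\sum_1^{16}p_i$ |

*Table 2. The eleven models. In row 8, $\eta=(f'-s')|_E$.*

Following [AE23], a *divisor model* is given by a relatively nef effective divisor $H\subset X$ without vertical components that contains no stratum of $X_0$. Its *stable model* is $\overline X=\operatorname{Proj}_\Delta\bigoplus_kH^0(X,kH)$.

**Theorem 2** ([Jon25, Theorem 2]). *Let $(X,L)$ be a Tyurin degeneration of degree 4 with $L_0$ nef. Let $(X,H)$ be a divisor model with $H_t\in|L_t^{\otimes n}|$ for $t\ne0$, where $n>0$.*

*(a) If $H$ is relatively ample, then $\overline X_0=X_0$, with a twist of $L$, belongs to a row of Table 2. It has the lattice and relation listed there, and $H_0\equiv nh(\tau)$ with $0<\tau<T$. A component $\mathrm{dP}_d$ is a del Pezzo surface, and $Q=\mathbb P^1\times\mathbb P^1$ except possibly in row 8.*

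*(b) In general, flops of $H$-trivial curves bring $X_0$ into a row of Table 2, with $H_0\equiv nh(\tau)$ and $0\le\tau\le T$. If $H$ is not relatively ample, $\overline X_0$ is obtained from this surface by contracting curves or a component.*

*(c) The surfaces in each row depend on 18 parameters, and the general one occurs with $H$ relatively ample.*

Three points relate this statement to that of [Jon25].

1. Jones assumes that the components are blow-ups of $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, which excludes $\mathbb F_2$ in (a). We do not need this assumption. In (b), the rows include their special members with $(-2)$-curves.
2. The condition on $H_t$ is imposed only for $t\ne0$, as in his proof. Imposing it at $t=0$ would leave only row 3 in (a).
3. The relation in row 6 is his with the points renamed. In row 8 he works with an embedding $E\subset\mathbb P^1\times\mathbb P^1$ for which $2\eta=0$, and our relation then becomes his. Section 5 shows that $2\eta\neq0$ in general.

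His Corollary 3, on divisor models arising from nef $\lambda$-families, is a special case of Theorem 2.

### 1.3. Relation to Previous Work

The singular quartics come from Shah [Sha81]. Laza and O'Grady [LO16, LO21] matched the GIT strata with Scattone's boundary components [Sca87]. The two tables, the centers and weights of the blow-ups, and the study of the line of twists $h(\tau)$ are due to Jones. His classification is used and extended in [DJPT26]. Like him, we derive the relations from the period homomorphism of Carlson and Friedman [Car85, Fri84].

Twisting a polarization and recognizing components from $h^2$ and $h\cdot E$ go back to Shepherd-Barron [SB83] and Friedman [Fri83b]. These ideas were applied in degree 2 by Friedman [Fri84, §5], Thompson [Tho14] and Laza [Laz16, §3], whose arguments are the closest to ours. Passing to the adjoint class $h+K$ is classical, as are the individual surfaces in Proposition 3.2; see [Ura84, Ura86] for the singular quartics.

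The simplification here is that one adjunction argument proves both theorems. It replaces the computations in rational scrolls, the study of double covers of Hirzebruch surfaces, the appeals to Urabe's classifications, and the nine chamber decompositions of [Jon25]. We use no result of that paper.

## 2. Background Material

### 2.1. Anticanonical pairs

A *pair* $(V,E)$ is a smooth rational surface with a smooth irreducible curve $E\in|-K_V|$. By adjunction, an irreducible curve of negative square other than $E$ is either a $(-1)$-curve meeting $E$ once or a $(-2)$-curve disjoint from $E$. Contracting a $(-1)$-curve gives another pair. So $V$ is obtained from $\mathbb P^2$ or $Q$ by blowing up points of $E$.

An elementary transformation at a point of $E$ turns $Q$ into $\mathbb F_1$. Hence if $K_V^2\le7$, then $V=\mathrm{Bl}_{9-K_V^2}$, and any given ruling of $V$ can be taken to be $f=l-e_1$.

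### 2.2. Tyurin surfaces

Glue two pairs along $E$ to form $X_0=V_0\cup V_1$. Put
$$P=\operatorname{Pic}V_0\oplus\operatorname{Pic}V_1,\qquad \xi=(-E,E),\qquad \psi(\alpha_0,\alpha_1)=\alpha_0|_E-\alpha_1|_E\in\operatorname{Pic}E.$$
Then $\operatorname{Pic}X_0=\ker\psi$ and $h(\tau)=h-\tau\xi$. We call $X_0$ a *Tyurin surface* if $\psi(\xi)=0$, which is Friedman's $d$-semistability. It implies $K_{V_0}^2=-d$ and $\operatorname{rank}P=20$. The central fiber of a Tyurin degeneration is a Tyurin surface, because $\mathcal O_X(V_0)$ restricts to $\xi$.

In a Tyurin degeneration, a $(-1)$-curve $C\subset V_1$ has normal bundle $\mathcal O(-1)^{2}$ and can be flopped [FM83]. The result is a Tyurin degeneration in which $C$ is contracted on $V_1$ and the point $C\cap E$ is blown up on $V_0$. A line bundle of degree zero on $C$ descends to the contraction of $C$, so if it is nef it remains nef. Flops are isomorphisms in codimension one and therefore preserve the stable model.

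### 2.3. Quoted results

**Theorem 2.1** ([Sca87, §6.3], [Fri84]; see also [AE23, §3]). *The Type II boundary of $\overline{\mathcal F_4}$ consists of nine disjoint affine curves. Each corresponds to an isotropic plane $I$, and they are distinguished by the systems of $(-2)$-vectors in $I^\perp/I$. These root systems are the labels of Table 1 with $\langle-4\rangle$ omitted. For a Tyurin degeneration with $L_0=h$,*
$$I^\perp/I\cong\mathscr L:=\{\xi,h\}^\perp/\mathbb Z\xi,$$
*where the orthogonal complement is taken in $P$.*

The next three results are used only for Theorems 1(b), 2(b) and 2(c) respectively.

**Theorem 2.2** ([Sha79]). *Suppose a projective surface has only normal crossing, pinch, $\widetilde E_7$ and $\widetilde E_8$ singularities. Then the numbers $h^{p,q}$ with $pq=0$ of the limit mixed Hodge structure are the same for all its projective smoothings. In particular all smoothings to K3 surfaces have the same Type.*

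**Theorem 2.3** ([SB83, Theorem 2]). *If $(X,H)$ is a divisor model with $H_t^2>0$, a multiple of $H$ is relatively base point free. It defines a birational morphism $X\to\overline X$ contracting exactly the $H$-trivial curves.*

**Theorem 2.4** ([Fri83a, Theorem 5.10]). *The versal deformation space of a Tyurin surface has a smooth component $S$ in which the deformations as a Tyurin surface form a smooth divisor $S_0$. The family over a small disc through the origin transverse to $S_0$ is a Tyurin degeneration.*

## 3. Nef Classes on the Components

### 3.1. Adjunction

Call a nef class $h\in\operatorname{Pic}V$ on a pair *minimal* if it is positive on every $(-1)$-curve. Contracting $h$-trivial $(-1)$-curves shows that every nef class is the pullback of a minimal class on some pair $W$.

**Lemma 3.1.** *If $h$ is minimal and $K_V^2\le7$, then $h-E$ is nef.*

*Proof.* The Picard rank is at least 3. By the cone theorem for surfaces [KM98, Theorems 1.24 and 1.28], $\overline{NE}(V)$ is generated by its $K_V$-nonnegative part and the $(-1)$-curves. The class $h-E=h+K_V$ is nonnegative on both. ∎

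**Proposition 3.2.** *Let $h$ be minimal on $W$, with $h^2\le4$ and $b:=h\cdot E>0$. Then $(W,h)$ is in the following list.*

| $(h^2,b)$ | $(W,h)$ |
|---|---|
| $(0,2k)$ | $(\mathbb F_n,kf)$ |
| $(1,3)$ | $(\mathbb P^2,l)$ |
| $(2,4)$ | $(Q,s+f)$ |
| $(3,5)$ | $(\mathbb F_1,l+f)$ |
| $(4,6)$ | $(\mathbb P^2,2l)$ or $(Q,s+2f)$ |
| $(k,k)$, $1\le k\le4$ | $(\mathrm{Bl}_{9-k},c_{9-k})$ |
| $(3,1)$ | $(\mathrm{Bl}_{10},f+c_{10})$ or $(\mathrm{Bl}_9,c_8+c_9)$ |
| $(4,2)$ | $(\mathrm{Bl}_9,f+c_9)$ or $(\mathrm{Bl}_8,2c_8)$ |

*Proof.* Suppose $K_W^2\ge8$. Up to exchanging rulings, $h$ is $al$ on $\mathbb P^2$, or $al+kf$ with $a\geq0$, $k\ge1$ on $\mathbb F_1$, or $as+kf$ with $0\le a\le k$ on $Q$. The bound $h^2\le4$ leaves the first five lines.

Otherwise $g=h-E$ is nef by Lemma 3.1. The even number $h\cdot g=h^2-b$ is then $0$ or $2$, and in particular $h^2>0$. If $h\cdot g=0$, the Hodge index theorem gives $g=0$, which is the sixth line. This settles all classes with $h^2\le b$.

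If $h\cdot g=2$, then $h^2\ge3$, and the Hodge index theorem gives $g^2\le4/3$. Since $g\cdot E=2-g^2$, the pair $(g^2,g\cdot E)$ is $(0,2)$ or $(1,1)$. The settled cases show that $g=f$ or $g=c_8$. The equality $K_W^2=b-g\cdot E$ now gives the last two lines. ∎

### 3.2. The eleven rows

Call a nef line bundle $h=(h_0,h_1)$ of degree $h_0^2+h_1^2=4$ on a Tyurin surface *normalized* if $d\ge0$, $h_1$ is minimal and $h_1^2>0$.

**Proposition 3.3.** *If $h$ is normalized, then $X_0$, with $h$ or $h(-1)$, has the components and class of a row of Table 2.*

*Proof.* On $V_1$ we have $h_1^2>0$ and $E^2\ge0$. So $b=h_1\cdot E=h_0\cdot E$ is positive by the Hodge index theorem. Thus $(V_1,h_1)$ is an entry of Proposition 3.2 with $h_1^2>0$ and $K^2\ge0$. The class $h_0$ is pulled back from an entry with invariants $(4-h_1^2,b)$, and $K_{V_0}^2=-d$ fixes the number of blow-ups on $V_0$. The matches are as follows.

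| $(V_1,h_1)$ | $(h_0^2,b)$ | $h_0$ | Row |
|---|---|---|---|
| $(\mathbb P^2,l')$ | $(3,3)$ | $c_6$ | 6 |
| $(Q,s'+f')$ | $(2,4)$ | $s+f$ | 11 |
| $(\mathbb F_1,l'+f')$ | $(1,5)$ | none | |
| $(\mathbb P^2,2l')$, $(Q,s'+2f')$ | $(0,6)$ | $3f$ | 7, 8 |
| $(\mathrm{Bl}_8,E)$ | $(3,1)$ | $c_8+c_9$ or $f+E$ | 2 or 3 |
| $(\mathrm{Bl}_7,E)$ | $(2,2)$ | $c_7$ | 4 |
| $(\mathrm{Bl}_6,E)$ | $(1,3)$ | $l$ | 5 |
| $(\mathrm{Bl}_5,E)$ | $(0,4)$ | $2f$ | 9 |
| $(\mathrm{Bl}_9,c_8'+E)$ | $(1,1)$ | $c_8$ | 1 |
| $(\mathrm{Bl}_9,f'+E)$, $(\mathrm{Bl}_8,2E)$ | $(0,2)$ | $f$ | 10, 3 |

A twist is needed only for $h=(f+E,E)$, where $h(-1)=(f,2E)$. ∎

**Lemma 3.4.** *In each row, $h(\tau)$ is nef exactly for $0\le\tau\le T$. It is ample exactly when $0<\tau<T$ and no $(-2)$-curve is orthogonal to $h$.*

*Proof.* Put $N=h_1-TE$, which is $0$, $f'$ or $c_8'$. The components of $h(\tau)$ are
$$a_0=h_0+\tau E,\qquad a_1=N+(T-\tau)E.$$
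The classes $l$, $f$, $s+f$ and $c_k$ for $k\le9$ are nef, so $h_0$ and $N$ are nef. Also $E$ is nef on $V_1$, since $d\ge0$. For $0\le\tau\le T$, it follows that $a_1$ is nef. The class $a_0$ is nonnegative on curves other than $E$, and $a_0\cdot E=a_1\cdot E\ge0$, so it is nef too.

For $\tau<0$, $a_0$ is negative on the last exceptional curve. For $\tau>T$, $a_1$ is negative on an ample curve, on $f'$ or on $e_9'$, according to the value of $N$.

Let $0<\tau<T$. Then $a_i\cdot E>0$, because this affine function of $\tau$ is positive at $0$ and nonnegative at $T$. The displayed formulas give $a_i^2>0$. A curve orthogonal to $h(\tau)$ is orthogonal to the whole nef segment, hence to $h$ and to $E$. It has negative square by the Hodge index theorem, so it is a $(-2)$-curve. Nakai's criterion completes the proof. ∎

### 3.3. The root systems

Let $M_i=\{E,h_i\}^\perp\subset\operatorname{Pic}V_i$.

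**Lemma 3.5.** *If some $h(\tau)$ is ample, the roots of $\mathscr L$ are exactly those of $M_0\oplus M_1$.*

*Proof.* Write $h(\tau)=(a_0,a_1)$ and $\epsilon=a_i\cdot E>0$. The lattice $M_0\oplus M_1$ is negative definite and $\xi^2=0$, so it embeds in $\mathscr L$.

Let $\alpha=(\alpha_0,\alpha_1)$ represent a root of $\mathscr L$. Adding a multiple of $\xi$, we may assume $0\le\alpha_0\cdot a_0<\epsilon$. Since $\alpha\cdot h(\tau)=0$, both $\beta_0=-\alpha_0$ and $\beta_1=\alpha_1$ have degree in $(-\epsilon,0]$. Thus $K_{V_i}-\beta_i$ has negative degree, and $H^2(V_i,\beta_i)=0$.

As $\alpha_0\cdot E=\alpha_1\cdot E$, Riemann–Roch gives
$$\chi(\beta_0)+\chi(\beta_1)=2+\tfrac12\alpha^2=1.$$
So one $\beta_i$ is effective. Its degree is at most zero, hence $\beta_i=0$. Therefore $\alpha$ lies in $M_0$ or $M_1$. ∎

**Corollary 3.6.** *If a surface in a row of Table 2 has an ample $h(\tau)$, its lattice is the one listed.*

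*Proof.* There are two general cases.

Suppose $V_i$ is a $k$-fold blow-up of $W$, and $h_i$ is the pullback of a positive multiple of $-K_W$, where $K_W^2>0$. Then $M_i=K_W^\perp\oplus A_{k-1}$, with no second summand for $k\le1$. Here $K_W^\perp$ is $E_8,E_7,E_6,D_5$ for $K_W^2=1,2,3,4$, it is $A_1$ for $Q$, and it is zero for $\mathbb P^2$.

Suppose $V_i=\mathrm{Bl}_n$ and $h_i$ is $kf$ or $f+E$. Then
$$M_i=\Big\{af+\sum_{j\ge2}x_je_j:\ 2a+\sum x_j=0\Big\}\cong D_{n-1}.$$

Two components remain. In row 8, $M_1=0$. In row 2, $M_0=E_8\oplus\mathbb Z(c_8-2e_9+e_{10})=E_8\oplus\langle-4\rangle$. Now apply Lemma 3.5 and Theorem 2.1. ∎

## 4. Explicit Descriptions of the Families

### 4.1. Local equations

Let $Z\subset X_0$ be the elliptic point or the double curve. In the reducible cases, let $Z$ instead be the plane or one of the quadrics. Near each point of $Z$, the surface $X_0$ has one of the following analytic equations $\phi=0$. The first two, with $\lambda\ne0,1$, are Saito's normal forms [Sai74].

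| $Z$ | $\phi$ | Weights of $x,y,z$ | $m$ |
|---|---|---|---|
| $\widetilde E_8$ point | $z^2+y(y-x^2)(y-\lambda x^2)$ | $1,2,3$ | 6 |
| $\widetilde E_7$ point | $z^2+xy(y-x)(y-\lambda x)$ | $1,1,2$ | 4 |
| Double curve | $xy$ or $x^2-zy^2$ | $1,1,0$ | 2 |
| Component | $x$ or $xy$ | $1,0,0$ | 1 |

In every case $Z$ is cut out by the coordinates of positive weight, $\phi$ has weight $m$, and $m$ is the sum of the weights.

Only the double cover needs verification. In suitable coordinates it is
$$x_1^2=x_0x_3,\qquad w^2=\ell\kappa,\qquad \kappa=x_0x_2^2-2x_1x_2x_3+x_3^3,$$
where $\kappa$ cuts out twice the twisted cubic and the linear form $\ell$ cuts out the conic. Away from the vertex it is $w^2=\ell v^2$, with $v$ a local equation of the twisted cubic on the cone. Near the vertex put $x_2=1$ and $u=x_1-x_3^2$. Then $u,x_3,\kappa$ are local coordinates on $\mathbb P^3$, and the cone is $u^2=x_3\kappa$. So $X_0$ is $u^2=x_3w^2/\ell$, a pinch point.

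The normalization of this surface is $\mathbb P^2$, by the finite birational map
$$(x_0,x_1,x_3,\ell)=(\alpha^2,\alpha\beta,\beta^2,\gamma^2),\qquad w=\gamma(\alpha x_2-\beta^3).\tag{1}$$

In all cases $X$ is locally $\phi+t^mg=0$. For a quartic, $g$ is $G$ times a unit. For the double cover, the Jacobian of $F$ has rank one along $Z$, so we can eliminate one variable. Then $g|_Z$ is the image of $G$ in the cokernel of the Jacobian, a line bundle which these images generate. By Bertini's theorem, a general $G$ therefore satisfies:

> $(*)$ $g$ is nonzero at elliptic points and pinch points, and has simple zeros on the singular curve of $X_0$, if there is one.

### 4.2. The resolution

Give $t$ weight 1, and let $\mu:\widetilde X\to X$ be the weighted blow-up. When $\dim Z>0$ this is the ordinary blow-up of $Z$, so it is globally defined. Put $L=\mu^*\mathcal O(1)$.

**Lemma 4.1.** *Under $(*)$, $\mu$ is crepant and $(\widetilde X,L)$ is a projective Tyurin degeneration of degree 4. Its components are $D=\mu^{-1}(Z)$ and the closure $D'$ of $X_0\setminus Z$. For $h=L_0$, some $h(\tau)$ is ample.*

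*Proof.* In the blow-up of the ambient fourfold, let $\mathcal D$ be the exceptional divisor and $\mathcal D'$ the strict transform of $\{t=0\}$. Since $t$ has weight 1, $\operatorname{div}t=\mathcal D+\mathcal D'$. In the weighted projective bundle $\mathcal D\to Z$ we have
$$D=\widetilde X\cap\mathcal D=\{\phi+g|_Z\,t^m=0\},\qquad E:=D\cap\mathcal D'=\{\phi=t=0\}.$$
By the table and $(*)$, both are smooth and avoid the orbifold points. So $\widetilde X$ is smooth along $D$, and $\widetilde X,\mathcal D,\mathcal D'$ are transversal along $E$. Moreover $D$ is connected, and $D'\setminus E=X_0\setminus Z$ is smooth and irreducible. Hence $\widetilde X$ is smooth, its central fiber $D+D'$ has two smooth components crossing transversally, and the nearby fibers are smooth K3 surfaces of degree 4.

The four weights sum to $m+1$, so $\mathcal D$ has discrepancy $m$. The equation of $X$ vanishes to order $m$ along $\mathcal D$. By adjunction $K_{\widetilde X}=\mu^*K_X=0$.

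Thus $E$ is a nonzero anticanonical divisor on $D$ and on $D'$. Both surfaces therefore have Kodaira dimension $-\infty$, and $\chi(\mathcal O_E)=0$. From
$$2=\chi(\mathcal O_{\widetilde X_0})=2-h^1(\mathcal O_D)-h^1(\mathcal O_{D'})$$
and Castelnuovo's criterion, both are rational. Then $H^1(D,\mathcal O(-E))=H^1(D,K_D)=0$, so $E$ is connected, of genus one.

Finally $-D$ is $\mu$-ample, so $kL-D$ is ample over $\Delta$ for $k\gg0$. It restricts to $kh\pm\xi$. ∎

### 4.3. Proof of Theorem 1

By Lemma 4.1 and Corollary 3.6, part (a) reduces to finding the row of Table 2 containing $\widetilde X_0$. Put $h=L_0$.

*Elliptic points.* Take $V_1=D$. It is a smooth quartic in $\mathbb P(1,1,1,2)$ or sextic in $\mathbb P(1,1,2,3)$, so $d=2$ for $\widetilde E_7$ and $d=1$ for $\widetilde E_8$. We have $h_1=0$. The class $h_0$ is minimal because $D'\to X_0$ contracts only $E$. By Lemma 3.1, $h(-1)=(h_0-E,E)$ is normalized.

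Proposition 3.3 gives row 4 if $d=2$. If $d=1$, it gives row 2 with $h_0=c_8+c_9+c_{10}$, or row 3 with $h_0=f+2E$. Lines through the singular point correspond to curves on $V_0$ of degree one meeting $E$. In row 2, $e_{10}$ is such a curve. In row 3, every curve other than $E$ that meets $E$ has degree at least two.

*Reducible quartics.* Take $V_1=D'$, which is isomorphic to the cubic or to the second quadric. Here $h_1$ is the hyperplane class, so $h$ is normalized and we obtain row 5 or row 11. In the latter, the two surfaces $Q$ are the given smooth quadrics.

*Double curves.* Take $V_1=D'$. The map $E\to Z$ is a double cover, so $V_1\to X_0$ is the normalization. Hence $h_1$ is ample, with $(h_1^2,b)=(4,2\deg Z)$. All entries of Proposition 3.2 with $h^2=4$ have $K^2\ge0$, so $h$ is normalized.

If $Z$ is a conic, we get row 9.

If $Z$ is a line, we get row 10 or row 3. In row 3, $h_1=2E$ has degree two on the elliptic curves of the pencil $|E|$, so it cannot define a birational map. This leaves row 10.

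If $Z$ is a twisted cubic, we get row 7 or row 8. The double cover is in row 7 by (1). For the quartic, recall that each point outside $Z$ lies on a unique secant or tangent line of $Z$. If the point is on $X_0$, then $F$ has five zeros on this line, counted with multiplicity, so the line lies in $X_0$. Since $(\mathbb P^2,2l')$ has no curves of degree one, we get row 8.

Suppose that in this last case $Q=\mathbb F_2$. Its negative section has degree one and misses $E$, so it maps to a line disjoint from $Z$. Then $X_0$ is swept out by the secants meeting that line, so such quartics depend on at most four parameters. Quadratic forms in the three quadrics through $Z$ already give a $\mathbb P^5$ of quartics double along $Z$. Hence the general one has $Q=\mathbb P^1\times\mathbb P^1$. This proves (a).

For (b), the period map is a rational map from the affine space of equations to $\overline{\mathcal F_4}$ [Bor72]. The fiber of its graph over $F$ is the set of limits of smoothings of $X_0$. It is projective, and connected by Zariski's main theorem. By (a) and Theorem 2.2, it lies in the union of the nine affine Type II curves. So it is a point. ∎

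**Remark 4.2.** Every row of Table 1 is nonempty. Examples for the first three are
$$w^2z^2+wy^3+x^3z+z^4,\qquad (wz+x^2)^2+w(y^3+z^3)+z^4,\qquad w^2z^2+x^4+y^4+z^4.$$
For quartics with a double curve $Z$, apply Bertini's theorem on $\mathrm{Bl}_Z\mathbb P^3$, using that the ideal sheaf of $Z$ is generated by quadrics.

For the double cover, $(*)$ also holds for general $G$ not involving $w$, and the fibers are then hyperelliptic. Jones's family has a further general term linear in $t$ and vanishing on $Z$. This preserves multiplicity two along $Z$, and smoothness of $D$ is an open condition, so the proof covers that family too.

## 5. Period Domains

**Lemma 5.1.** *The surfaces of each row of Table 2 satisfy the listed relation.*

*Proof.* The homomorphism $\psi$ kills every integral combination of $h$ and $\xi$. In rows 1, 6, 8 and 10, apply it to $h(2)$, $h(-1)$, $4h(3/4)$ and $h$ respectively. In the other rows, apply it to $h(T)$ multiplied by the denominator of $T$. For example, in row 8,
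$$4h(3/4)=\Big(21l-15e_1-3\sum_2^{17}e_i,\ 2f'-2s'\Big).\qquad∎$$

The smoothing argument below follows Friedman; compare [Fri84, Proposition 4.3].

**Proposition 5.2.** *The surfaces of each row depend on 18 parameters. On a general one, $h(\tau)$ is ample for $0<\tau<T$, and $(X_0,h)$ is the central fiber of a Tyurin degeneration $(X,L)$.*

*Proof.* Fix $E$. A component is specified by the restrictions to $E$ of its basis classes, and these can be any line bundles of the right degrees. Indeed, $l|_E$ embeds $E$ in $\mathbb P^2$, distinct bundles $s|_E,f|_E$ embed it in $\mathbb P^1\times\mathbb P^1$, equal ones correspond to $\mathbb F_2$, and the $e_i|_E$ give the points to blow up. So the possible $\psi$ form a torsor under $\operatorname{Hom}(P,\operatorname{Pic}^0E)\cong E^{20}$.

The classes $\xi,h$ are linearly independent, so the equations $\psi(\xi)=\psi(h)=0$ define a nonempty union of translates of an 18-dimensional abelian subvariety. Dividing by translations of $E$ and varying $E$ leaves 18 parameters.

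On each translate, $\psi(\alpha)$ is nonconstant unless $\alpha\in\mathbb Q\xi+\mathbb Qh$. That plane contains no class of negative square. So a general $\psi$ is nonzero on the finitely many roots of $M_0\oplus M_1$, and on twice the difference of the rulings of any $Q$. In particular $Q=\mathbb P^1\times\mathbb P^1$, and $2\eta\ne0$ in row 8. A $(-2)$-curve misses $E$ and is killed by $\psi$, so none is orthogonal to $h$. Lemma 3.4 gives ampleness.

Take $S_0\subset S$ as in Theorem 2.4. We have $h^1(\mathcal O_{X_0})=0$ and $h^2(\mathcal O_{X_0})=1$. By the exponential sequence, $h$ extends exactly over a subspace $\{\theta=0\}\subset S$ defined by one holomorphic function.

By the independence of $\xi$ and $h$, we can vary $\psi$ so that $\psi(\xi)$ stays zero while $\psi(h)$ moves to first order. This gives a tangent vector to $S_0$ along which $h$ does not extend. Therefore $d\theta$ is nonzero on $T_0S_0$, and $\{\theta=0\}$ contains a disc transverse to $S_0$. The family over this disc is the required degeneration. ∎

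## 6. The Classification of Models

Let $X,L,H$ be as in Theorem 2, and put $h=L_0$. The bundle $\mathcal O(H)\otimes L^{-n}$ is trivial on every smooth fiber. Its direct image on $\Delta$ is torsion-free of rank one, hence free, and a generator is a section vanishing only on $X_0$. Since $V_0+V_1\sim0$, we get $H\sim nL+kV_1$ for some $k\in\mathbb Z$. Thus $H_0\equiv nh(k/n)$.

**Lemma 6.1.** *After flopping $H$-trivial curves, renumbering the components and twisting $L$, we may assume that $h$ is normalized. No flops are needed if $H$ is relatively ample.*

*Proof.* The set $J=\{\tau\in\mathbb R:h(\tau)\text{ is nef}\}$ is a compact interval containing $0$ and $k/n$.

Suppose first that $J=\{0\}$. Then $H_0\equiv nh$, and this class is not ample. Number the components so that $h_1^2>0$, and flop $h$-trivial $(-1)$-curves out of $V_1$ until $h_1$ is minimal. If now $d\ge0$, we are done. Otherwise $h_1-E$ is nef by Lemma 3.1, and $E$ is nef on $V_0$. So on the new model $[0,1]\subset J$.

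We may therefore assume that $J$ has positive length. Number the components so that $d\ge0$, and twist $L$ so that $0$ is the least integer in $J$. Since $h_1+E$ is nef and $-1\notin J$, the class $h_0-E$ is not nef. As $K_{V_0}^2\le0$, Lemma 3.1 gives a $(-1)$-curve on $V_0$ orthogonal to $h_0$. The class $h(\tau)$ has degree $\tau$ on this curve, so $J\subset[0,\infty)$.

Hence $h_1-\tau E$ is nef for some $\tau>0$. It follows that $h_1$ is minimal. Intersecting with $h_1$ and with $E$ gives
$$h_1^2\ \ge\ \tau\,h_1\cdot E\ \ge\ \tau^2d\ \ge\ 0.$$
If $h_1^2=0$, then on $V_0$ we would have $h_0^2=4$ and $h_0\cdot E=E^2=0$, contradicting the Hodge index theorem. So $h$ is normalized. ∎

**Proof of Theorem 2.** Lemma 6.1 and Proposition 3.3 bring $(X_0,h)$ into a row of Table 2 without changing the stable model. By Lemma 3.4, $H_0\equiv nh(\tau)$ with $0\le\tau\le T$. Lemma 5.1 gives the relation.

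If $H$ is relatively ample, no flops were made, $\overline X=X$, and $0<\tau<T$. Corollary 3.6 gives the lattice. On a component $\mathrm{dP}_d$, the ample class $H$ is a positive multiple of $-K$, so that component is del Pezzo. In row 11, the negative section of an $\mathbb F_2$ would be $H$-trivial, so both surfaces $Q$ are $\mathbb P^1\times\mathbb P^1$. This proves (a).

In general, Theorem 2.3 shows that $\overline X_0$ is the image of $X_0$ under the contraction of the $H$-trivial curves. Since $H_0^2>0$, at most one component is contracted. This proves (b).

For (c), take $(X,L)$ from Proposition 5.2 and a rational number $k/n\in(0,T)$. The class $nL+kV_1$ is ample on $X_0$, hence over a smaller disc. In particular $L_t$ is ample for $t\ne0$. A general member $H$ of a very ample multiple gives the required divisor model. ∎
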